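\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Stable sets of arbitrarily many solitons under triangular modulation of the quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional $\chi^{(2)}$ medium whose nonlinearity coefficient has three singular peaks at the vertices of an equilateral triangle. The largest stable sets found in it so far, numerically, contain $7$ solitons in the symmetric case, $3$ in the asymmetric case, and $3$ in a vortex ring. We prove that none of these numbers is a limit of the model. For any $N_*$ there is a medium that supports linearly stable asymmetric sets of every size $3\le N\le N_*$, together with linearly stable symmetric and vortex sets of every size $N=6,9,12,\dots\le N_*$. The mismatch is positive, and the propagation constant and the singularity power are small. The sets are built of zigzag arms, in which mutually repelling solitons are pressed together by the attraction to the peaks.
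\end{abstract}

\section{Introduction}

Quadratic media support stable two-dimensional (2D) solitons \cite{Buryak}, and spatial modulation of the nonlinearity provides a way to pin solitons and bind them into patterns \cite{review}. Lutsky and Malomed introduced the singular modulation $\chi^{(2)}\sim r^{-\alpha}$ \cite{LM15}, and then a triangle of three such peaks \cite{LM18}. For the triangle they found numerically, at $\alpha=0.15$, stable symmetric sets of $1$, $4$ and $7$ solitons, stable asymmetric sets of $1$, $2$ and $3$ solitons, and stable three-soliton vortex rings. All the larger sets that they constructed were unstable, and they identified the growth of the number of solitons as a destabilizing trend.

Later rigorous work on this model has dealt with a single peak, for which well-posedness, ground states and their stability were studied by Dinh and Esfahani \cite{DE}; see also Ref.~\cite{CG}. In the uniform medium, the fundamental soliton and its cascading limit were analyzed in Refs.~\cite{ZZS,CDS}, and Chen and Wang recently proved its uniqueness and nondegeneracy \cite{CW}. We are not aware of a stability proof for any multi-soliton set on the triangle, or of a stable example larger than those of Ref.~\cite{LM18}.

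There is a natural obstacle to such examples. A narrow soliton moves in the potential $-\sum_m|\mathbf r-\mathbf r_m|^{-\alpha}$, where $\mathbf r_m$ are the positions of the peaks. Its Laplacian, $-\alpha^2\sum_m|\mathbf r-\mathbf r_m|^{-\alpha-2}$, is negative, so it has no local minimum away from the peaks. (In particular, the shifted equilibrium discussed in Ref.~\cite{LM18} cannot be a minimum in both directions.) Thus the peaks offer only three traps, and all further solitons must be held by their neighbors.

The objective of this work is to prove that any number of solitons can be held in this way. We place them at the sites of a rigid packing of equal disks, with phases for which all neighbors repel. The phase oscillations of such a set carry negative energy, and their resonance with oscillations of the positions could destabilize it. We show that, close to the cascading limit, the two groups of frequencies are separated.

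Several of the tools are known. Existence is obtained by the Lyapunov--Schmidt reduction \cite{FW}, which has been used to balance soliton tails against a potential \cite{KW,DR} and to place solitons on networks in equilibrium \cite{AMPW}. Phase-dependent forces between solitons and the resulting ring clusters were studied in Refs.~\cite{Mal98,DK}, and the notions of rigidity and stress come from the theory of frameworks \cite{Connelly}. The stability proof follows the ideas of the Hamiltonian--Krein index and the Krein matrix \cite{KKS,KPS}. The new ingredients are the packings, the solution of the coupled balance of forces and phases on them, and the separation of frequencies.

The model and the main theorem are formulated in Section 2. Section 3 shows that a balanced packing generates a stable set. Symmetric and asymmetric patterns are constructed in Section 4, and vortex sets in Section 5. Section 6 concludes the paper.

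\section{The model}

The amplitudes $u$ and $v$ of the fundamental-frequency and second-harmonic waves obey the equations \cite{LM15,LM18}
\begin{gather}
iu_z+\tfrac12\nabla^2u+\chi u^*v=0,\qquad
2iv_z+\tfrac12\nabla^2v-Qv+\tfrac12\chi u^2=0,\label{model}\\
\chi=\sum_{m=1}^3|\mathbf r-\mathbf r_m|^{-\alpha},\notag
\end{gather}
where the points $\mathbf r_m$ form an equilateral triangle with circumradius $R$, centered at the origin. We fix the mismatch as $Q=+1$. For a propagation constant $k>0$, set
\[
x=\sqrt{2k}\,\mathbf r,\quad a_m=\sqrt{2k}\,\mathbf r_m,\quad t=kz,\quad
(u,v)=\frac{k}{3(2k)^{\alpha/2}}\left(e^{ikz}U,\ e^{2ikz}V\right).
\]
With $\Psi=(U,V)$, $D=\mathrm{diag}(1,2)$ and $J=iD$, Eqs.~(\ref{model}) become
\begin{equation}
J\Psi_t=\cE'(\Psi)\equiv\cA\Psi-g\,\cN(\Psi),\qquad g=\frac13\sum_{m=1}^3|x-a_m|^{-\alpha}.\label{scaled}
\end{equation}
Here $\cA=-\nabla^2+\mathrm{diag}(1,\sigma)$, $\sigma=4+1/k$, $\cN(\Psi)=(U^*V,U^2/2)$, and
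\[
\cE(\Psi)=\tfrac12\ip{\cA\Psi}{\Psi}-\tfrac12\int g\,\mathrm{Re}(U^2V^*)\,dx,\qquad
\ip{h}{h'}=\mathrm{Re}\int h\cdot h'^*dx .
\]
We work in the real Hilbert space $H=H^1(\mathbb R^2;\mathbb C^2)$ with the scalar product $\ip{\cA h}{h'}$. For $\alpha\le1/4$, $g$ is bounded in $L^\infty+L^4$, uniformly in $\alpha$ and $a_m$. Hence $\cE$ is a smooth cubic functional on $H$, with uniformly bounded coefficients. It is invariant under the phase rotations $e^{i\theta D}$, and the conserved power is $P=\ip{D\Psi}{D\Psi}$. Points of the plane are identified with complex numbers, and a dot denotes their Euclidean scalar product.

Stationary states are the critical points of $\cE$. Let $\Phi$ be the fundamental soliton of the uniform medium, $g=1$. By an \emph{$N$-soliton set} we mean a stationary state of the form
\begin{equation}
\Psi=\sum_{j=1}^Ne^{i\theta_jD}\Phi(x-\xi_j)+O(\alpha^{9/10})\quad\text{in }H,\label{set}
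\end{equation}
with $|\xi_i-\xi_j|>\ln(1/\alpha)$ for $i\neq j$. It is \emph{symmetric, with vorticity $S$} (defined modulo $3$), if
\begin{equation}
\Psi(e^{2\pi i/3}x)=e^{2\pi iSD/3}\Psi(x).\label{sym}
\end{equation}

Small perturbations obey $Jh_t=\cL h$, where $\cL=\cE''(\Psi)$. The state is called \emph{linearly stable} if every solution with $h(0)\in H$ satisfies
\begin{equation}
\sup_{t\in\mathbb R}\|h(t)-c\,t\,J\Psi\|_H\le C\|h(0)\|_H,\label{stab}
\end{equation}
where $c$ is a fixed multiple of $\ip{D^2\Psi}{h(0)}$. The subtracted term is the drift of the overall phase caused by a change of the power. Property (\ref{stab}) implies that the whole spectrum of the linearization is imaginary, which is the stability criterion of Ref.~\cite{LM18}.

\begin{theorem}\label{main}
Let $Q=+1$ and $N_*\ge3$. There is $k_*>0$, and for each $k\in(0,k_*)$ there is $\alpha_*>0$, with the following property. For each $\alpha\in(0,\alpha_*)$ there is an interval of values
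\[
R=\frac{\ln(1/\alpha)+\frac12\ln\ln(1/\alpha)+O(1)}{2\sqrt k},
\]
of length $(\ln4+o(1))/(2\sqrt k)$ as $\alpha\to0$, in which Eqs.~(\ref{model}) simultaneously have these linearly stable $N$-soliton sets with propagation constant $k$:
\begin{itemize}
\item[(a)] a symmetric set with $S=0$, for each $N=6,9,12,\dots\le N_*$;
\item[(b)] an asymmetric set, for each $N=3,4,5,\dots,N_*$;
\item[(c)] symmetric vortex sets with $S=\pm1$, for each $N=6,9,12,\dots\le N_*$.
\end{itemize}
\end{theorem}

\section{Analytical results: Soliton packings}

\subsection{The fundamental soliton}

Small $k$ means large $\sigma$, which is the cascading limit. Part (i) below is known in substance \cite{ZZS,CDS,CW}. We include a short derivation, because it also yields the constants in part (ii).

\begin{lemma}\label{single}
For large $\sigma$, Eq.~(\ref{scaled}) with $g=1$ has a smooth, positive, radial stationary solution $\Phi=(\varphi,\psi)$ with the following properties.

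(i) $\varphi=O(e^{-|x|})$ and $\psi=O(e^{-2|x|})$, along with all derivatives. The Hessian $\cL_0$ at $\Phi$ has exactly one negative direction, and its kernel is spanned by $Z_1=\partial_1\Phi$, $Z_2=\partial_2\Phi$ and $Z_3=J\Phi$.

(ii) The equations $\cL_0e_a=JZ_a$ have solutions orthogonal to the kernel, and
\[
\big(\ip{JZ_a}{e_b}\big)=\mathrm{diag}(M,M,-p),\qquad M,p>0,\qquad M/p\to\infty\ \text{ as }\sigma\to\infty.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/\sigma$, $T_\varepsilon=(1-\varepsilon\nabla^2)^{-1}$ and $\varphi=\sqrt{2\sigma}f$. The stationary equations reduce to
\[
\psi=T_\varepsilon f^2,\qquad f=(1-\nabla^2)^{-1}(fT_\varepsilon f^2).
\]
At $\varepsilon=0$ the solution is the Townes soliton $f_0$. It is known \cite{Kwong,Weinstein} that $L_+=-\nabla^2+1-3f_0^2$ has one negative direction and the kernel $\mathrm{span}(\partial_1f_0,\partial_2f_0)$, while $L_-=-\nabla^2+1-f_0^2$ is nonnegative with the kernel $\mathbb Rf_0$. Since $\partial_\varepsilon T_\varepsilon=\nabla^2T_\varepsilon^2$, the equation for $f$ is $C^1$ in $(\varepsilon,f)\in[0,1)\times H^2_{\rm rad}$. The implicit-function theorem gives a branch $f_\varepsilon$ that is $C^1$ up to $\varepsilon=0$.

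The operator $-\nabla^2+1-\psi$ is close to $L_-$ and annihilates $f_\varepsilon$. Thus $f_\varepsilon$ is its ground state and is positive. The comparison principle gives $\varphi=O(e^{-0.9|x|})$. The Green's functions of the two equations then give the stated rates, as $\sigma>4$, and elliptic estimates extend them to the derivatives.

Eliminating the second component reduces $\cL_0$, on real and imaginary perturbations respectively, to $-\nabla^2+1\mp\psi-2f_\varepsilon T_\varepsilon f_\varepsilon$. These operators converge to $L_\pm$ in the norm $H^1\to H^{-1}$. The symmetries keep the three zero modes in place, which proves (i).

For $a=1,2$, direct substitution gives $e_a=-\frac i2x_aD\Phi$, and $M=P/4$, where $P$ is the power of $\Phi$. Next, the functions
\[
\Phi^\nu(x)=(1+\nu)\,\Phi_{\sigma_\nu}(\sqrt{1+\nu}\,x),\qquad\sigma_\nu=\frac{\sigma+4\nu}{1+\nu},
\]
solve the stationary equation with $\cA$ replaced by $\cA+\nu D^2$. Hence $e_3=\partial_\nu\Phi^\nu|_{\nu=0}$ and $2p=P+(4-\sigma)\partial_\sigma P$. The orthogonality relations and the vanishing of the off-diagonal entries follow from parity and reality.

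Write $P=2\sigma n_1+4n_2$, with $n_1(\varepsilon)=\int f_\varepsilon^2$ and $n_2(\varepsilon)=\int\psi^2$. Then
\[
2p=8n_1+4n_2+(2-8\varepsilon)n_1'+4\varepsilon(1-4\varepsilon)n_2'.
\]
At $\varepsilon=0$ we have $L_+\partial_\varepsilon f=f_0\nabla^2f_0^2$ and $L_+(f_0+x\cdot\nabla f_0)=-2f_0$. Therefore
\[
n_1'(0)=-\int\left(f_0^2+\tfrac12x\cdot\nabla f_0^2\right)\nabla^2f_0^2=\int|\nabla f_0^2|^2>0 .
\]
Thus $p$ has a finite positive limit, while $M\to\infty$.
\end{proof}

Two functions built from $\Phi$ determine the forces. The first is the overlap of two solitons, $\Upsilon=(\varphi\psi)*\varphi$. It solves $(1-\nabla^2)\Upsilon=(\varphi\psi)*(\varphi\psi)$, whose right-hand side is radial, positive and $O(e^{-2|x|})$. Variation of constants in the radial equation gives, with two derivatives,
\begin{equation}
\Upsilon(x)=\gamma K_0(|x|)+O(e^{-2|x|}),\qquad\gamma>0,\label{overlap}
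\end{equation}
where $K_0$ is the modified Bessel function.

The second is the potential of a weak peak,
\[
\ell=\frac1{6q}\,\ln|\cdot|*(\varphi^2\psi),\qquad q=\frac16\int\varphi^2\psi .
\]
It is smooth and radial, and $\nabla^2\ell>0$. Hence $\nabla\ell(0)=0$ and the Hessian of $\ell$ at $0$ is positive definite. By Newton's theorem, $\ell(x)=\ln|x|+O(e^{-|x|})$ at infinity, along with its derivatives.

\subsection{The balance of forces and phases}

Let $A_1,A_2,A_3$ be an equilateral triangle with circumradius $\rho$, centered at the origin. We put the peaks at $a_m=LA_m$, so that $R=\rho L/\sqrt{2k}$. The scale $L>1$ is taken in the interval where
\begin{equation}
\lambda\equiv\frac{\gamma K_0(L)}{\mu}\in[\tfrac12,2],\qquad\mu\equiv\frac{q\alpha}{L}.\label{window}
\end{equation}
As $\alpha\to0$, this interval has length $\ln4+o(1)$, and in it $L=\ln(1/\alpha)+\frac12\ln\ln(1/\alpha)+O(1)$.

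A \emph{packing} is a set of points $X_1,\dots,X_N$, $N\geq2$, with $|X_i-X_j|\ge1$. Pairs at distance exactly $1$ are \emph{contacts}. A site is \emph{pinned} if it coincides with some $A_m$, and \emph{free} otherwise. For displacements $y_j$ and phases $\theta_j$, and for a contact $e=ij$, let
\[
s_e=(X_i-X_j)\cdot(y_i-y_j),\qquad\theta_e=\theta_i-\theta_j .
\]
The limiting energy is
\begin{equation}
w(y,\theta)=\sum_jF(X_j)\cdot y_j-\lambda\sum_{e}e^{-s_e}\cos\theta_e,\quad
F(X)=\sum_{A_m\ne X}\frac{X-A_m}{|X-A_m|^2}.\label{w}
\end{equation}
We call the packing \emph{balanced} if the following conditions hold when $y_j=0$ is imposed at the pinned sites.
\begin{itemize}
\item[(B1)] The graph of contacts is connected.
\item[(B2)] The packing is rigid: if all $s_e$ vanish, then $y=0$.
\item[(B3)] The function $w$ has a critical point $(y^*,\theta^*)$, continuous in $\lambda\in[\frac12,2]$, at which $\cos\theta_e<0$ for all contacts.
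\end{itemize}
At this point the forces $f_e=-\lambda e^{-s_e}\cos\theta_e$ are positive. The Hessian of $w$ in the free displacements and the phases is
\begin{equation}
\begin{pmatrix}\mathsf K&\mathsf B\\ \mathsf B^T&-\mathsf G\end{pmatrix},\quad
\delta y\cdot\mathsf K\,\delta y=\sum_ef_e(\delta s_e)^2,\quad
\delta\theta\cdot\mathsf G\,\delta\theta=\sum_ef_e(\delta\theta_e)^2.\label{hess}
\end{equation}
By (B2), $\mathsf K>0$. By (B1), $\mathsf G\ge0$, and its kernel consists of the common phase shifts. None of these matrices depends on $\sigma$.

\begin{theorem}\label{general}
Given a balanced packing, let $\sigma$ be large enough, and then let $\alpha$ be small enough. For every $L$ satisfying (\ref{window}) there is a linearly stable $N$-soliton set with
\[
\xi_j=LX_j+y_j^*+o(1),\qquad\theta_j=\theta_j^*+o(1).
\]
If rotation by $2\pi/3$ preserves the packing and $y^*$, and advances all the phases $\theta^*$ by $2\pi S/3$, then the set obeys Eq.~(\ref{sym}).
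\end{theorem}

The theorem is proved in the next two subsections. Condition (B3) couples positions and phases, but for minimally rigid packings it splits into two separate conditions.

\begin{lemma}\label{iso}
Suppose that (B1) holds, and that the linear map from the free displacements to $(s_e)$ is bijective. Suppose also that there are numbers $f_e>0$ with
\begin{equation}
F(X_j)=\sum_{i:\ ij\ \mathrm{contact}}f_{ij}\,(X_j-X_i)\quad\text{at all free sites},\label{force}
\end{equation}
and phases $\theta^0$ with $\cos\theta^0_e<0$ for all contacts. Then the packing is balanced. If the packing and $\theta^0$ have the symmetry described in Theorem \ref{general}, so does $(y^*,\theta^*)$.
\end{lemma}

\begin{proof}
Bijectivity gives (B2) and lets us use the $s_e$ as coordinates. By Eq.~(\ref{force}),
\[
w=\sum_e\left(f_es_e-\lambda e^{-s_e}\cos\theta_e\right).
\]
Consider the phases with $\sum_j(\theta_j-\theta_j^0)=0$ for which each $\theta_e$ lies in the same interval of negativity of the cosine as $\theta_e^0$. By (B1), they form a bounded, relatively open, convex set. On it, the function $\sum_ef_e\ln(-\cos\theta_e)$ is strictly concave and tends to $-\infty$ at the boundary. Hence it has a unique maximizer $\theta^*$. Since the function is invariant under common shifts, $\sum_if_{ij}\tan(\theta_j^*-\theta_i^*)=0$ at every site.

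Define $s_e$ by $\lambda e^{-s_e}=-f_e/\cos\theta^*_e$. Then $\partial w/\partial s_e=0$, and
\[
\partial w/\partial\theta_j=-\sum_if_{ij}\tan(\theta_j^*-\theta_i^*)=0 .
\]
The symmetry follows from the uniqueness of $f_e$, $\theta^*$ and $y^*$.
\end{proof}

\subsection{Stationary sets}

Here $\sigma$ is fixed and $\alpha\to0$. All estimates are uniform in $\lambda\in[\frac12,2]$ and in $\zeta=(y,\theta)\in\mathbb R^{3N}$ on bounded sets. For now the pinned solitons are allowed to move too. Put
\[
\eta=\alpha^{9/10},\quad\xi_j=LX_j+y_j,\quad\Phi_j=e^{i\theta_jD}\Phi(x-\xi_j),\quad
\Psi^0=\sum_j\Phi_j,\quad Z_a=\frac{\partial\Psi^0}{\partial\zeta_a}.
\]
Note that $e^{-L}=O(\alpha)$ and $\eta^2/\mu=O(1/L)$. Taylor's formula for $e^{-\alpha\ln|x-a_m|}$ and the triangle inequality give
\begin{gather}
\big\|(g-1)e^{-|x-\xi_j|}\big\|_{L^2}=O(\eta),\qquad
\big\|e^{-|x-\xi_i|-|x-\xi_j|}\big\|_{L^2}=O(\eta)\quad(i\ne j),\notag\\
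\Big\|\Big(g-1+\frac\alpha3\sum_m\ln|x-a_m|\Big)e^{-|x-\xi_j|}\Big\|_{L^2}=O(\eta^2).\label{small}
\end{gather}
Consequently $\cE'(\Psi^0)=O(\eta)$ in $L^2$. The same holds for its derivatives in $\zeta$, which act only on the smooth profiles and never on $g$.

Let $\cY$ be the orthogonal complement of the $Z_a$ in $H$. We claim that the form $\cE''(\Psi^0)$ is uniformly nondegenerate on $\cY$, with exactly $N$ negative directions. By (\ref{small}), it is represented in $H$ by
\[
1-\sum_j\cA^{-1}\cN'(\Phi_j)+O(\eta).
\]
The terms of the sum are translated and phase-rotated copies of one compact self-adjoint operator. Approximate that operator by a self-adjoint one of finite rank whose range consists of compactly supported functions. For large $L$ the copies then act in mutually orthogonal subspaces. By Lemma \ref{single}, the spectrum therefore consists of $N$ negative eigenvalues bounded away from zero, $3N$ eigenvalues of size $o(1)$, and a positive part bounded away from zero. The $Z_a$ are almost orthogonal approximate null vectors, so their span is $o(1)$-close to the spectral subspace of the small eigenvalues. This proves the claim.

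The implicit-function theorem now gives a unique small solution $(r,c_a)$ of
\begin{equation}
\cE'(\Psi^0+r)=\sum_ac_a\cA Z_a,\qquad r\in\cY.\label{LS}
\end{equation}
It is smooth in $\zeta$. Differentiating Eq.~(\ref{LS}) shows that $r=O(\eta)$ in $H$, together with two derivatives in $\zeta$. Put
\[
\Psi_\zeta=\Psi^0+r,\qquad\tilde Z_a=\partial\Psi_\zeta/\partial\zeta_a=Z_a+O(\eta),\qquad W(\zeta)=\cE(\Psi_\zeta).
\]
We have $\partial_bW=\sum_ac_a\ip{\cA Z_a}{\tilde Z_b}$, and this matrix is invertible. Hence the critical points of $W$ give exact stationary states.

Expanding $\cE$ around $\Psi^0$ gives $W=\cE(\Psi^0)+O(\eta^2)$ in $C^2$. Write $\varphi_j=\varphi(x-\xi_j)$ and $\psi_j=\psi(x-\xi_j)$. The contributions to $\cE(\Psi^0)$ that depend on $\zeta$ are as follows.
\begin{itemize}
\item By the equation for $\varphi$, the quadratic part contributes $\cos(\theta_i-\theta_j)\Upsilon(\xi_i-\xi_j)$ for each pair $i<j$. The cubic terms $\varphi_i\varphi_j\psi_l$ with $l\in\{i,j\}$ contribute $-2$ times the same quantity.
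\item The terms $\int\varphi_i\varphi_j\psi_l$ with $l\notin\{i,j\}$ are $O(\eta^2)$, by (\ref{small}) and the Cauchy--Schwarz inequality, since $\psi=O(e^{-2|x|})$. They include the quadratic cross terms of the second harmonic, which reduce to $\int\varphi_i^2\psi_l$.
\item In the part proportional to $g-1$, the terms with different centers are $O(\eta^2)$ for the same reason. The others give $q\alpha\sum_{j,m}\ell(\xi_j-a_m)+O(\eta^2)$.
\end{itemize}
Thus, in $C^2$,
\[
W=\mathrm{const}+q\alpha\sum_{j,m}\ell(\xi_j-a_m)-\gamma\sum_{i<j}\cos(\theta_i-\theta_j)K_0(|\xi_i-\xi_j|)+O(\eta^2).
\]
For a contact, $K_0(|\xi_i-\xi_j|)/K_0(L)=e^{-s_e}+O(1/L)$. For any other pair this ratio is exponentially small in $L$. For $X_j\neq A_m$ we replace $\ell$ by the logarithm and expand in $y_j/L$. The result is
\begin{equation}
\frac W\mu=\mathrm{const}+L\sum_{j\ \rm pinned}\ell(y_j)+w(y,\theta)+O(1/L)\quad\text{in }C^2.\label{reduced}
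\end{equation}

The function $W$ is exactly invariant under common phase shifts, so we impose $\sum_j(\theta_j-\theta_j^*)=0$. Divide the components of $\nabla W/\mu$ corresponding to the pinned displacements by $L$. The resulting map converges in $C^1$ to
\[
\big(\nabla\ell(y_j)_{j\ \rm pinned},\ \nabla_{y_{\rm free}}w,\ \nabla_\theta w\big),
\]
which vanishes at $(y^*,\theta^*)$. Its Jacobian there is block triangular. It is invertible, because the Hessian of $\ell$ and $\mathsf K$ are positive, while $-\mathsf G-\mathsf B^T\mathsf K^{-1}\mathsf B$ is negative definite on phase variations with zero sum.

Therefore $W$ has a locally unique critical point, at distance $O(1/L)$ from $(y^*,\theta^*)$. This gives the set (\ref{set}). In the symmetric case, the rotation combined with the phase shift commutes with the whole construction and preserves the phase normalization. Local uniqueness then gives Eq.~(\ref{sym}).

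\subsection{Stability}

Let $\Psi$ be the state just constructed, and let $W''$ be the Hessian of $W$ at the critical point. Differentiating Eq.~(\ref{LS}) at $c_a=0$ shows that $\cL$ is block diagonal with respect to $H=\mathrm{span}(\tilde Z_a)\oplus\cY$. Its blocks are $W''$ and a uniformly invertible block $\cL_\perp$ with $N$ negative directions.

By Eqs.~(\ref{hess}) and (\ref{reduced}), $W''$ has $N-1$ negative eigenvalues and one zero eigenvalue, and its nonzero eigenvalues have modulus at least $\mathrm{const}\cdot\mu$. Thus
\begin{equation}
\cL\text{ has exactly }2N-1\text{ negative directions},\qquad\ker\cL=\mathbb R\,J\Psi.\label{index}
\end{equation}
We shall account for all these directions by modes that do not grow exponentially.

The shifted and phase-rotated functions $e_a$ of Lemma \ref{single} solve $\cL e_a=J\tilde Z_a$ up to $o(1)$, and lie within $o(1)$ of $\cY$. Hence they approximate $\cL_\perp^{-1}J\tilde Z_a$. We also have $\ip{JZ_a}{Z_b}=0$ when both vectors belong to the same soliton. Therefore
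\begin{equation}
\ip{J\tilde Z_a}{\tilde Z_b}=O(\eta),\qquad
\ip{J\tilde Z_a}{\cL_\perp^{-1}J\tilde Z_b}=\mathsf M_{ab}+o(1),\label{mass}
\end{equation}
where $\mathsf M$ is diagonal, with entries $M$ for the positions and $-p$ for the phases.

\medskip\noindent\emph{Phase oscillations.}
Regard $\mathbb C^2$ as $\mathbb R^4$ and complexify, with a new imaginary unit $\mathbf i$. Solutions $e^{\mathbf i\omega t}h$ correspond to the kernel of $\cL-\omega\Gamma$, where $\Gamma=\mathbf iJ$ is Hermitian.

Choose $s_1>0$ below the positive eigenvalues of $\mathsf G$, and $s_2>\|\mathsf G\|$, for all $\lambda$. Put $\omega=\sqrt{\mu s/p}$, with $s$ near $[s_1,s_2]$. We reduce $(\cL-\omega\Gamma)/\mu$ by three successive Schur complements.

First eliminate $\cY$. By Eq.~(\ref{mass}) and $\eta/\sqrt\mu\to0$, this leaves the matrix
\[
W''/\mu-(s/p)\,\mathsf M+o(1).
\]
Next eliminate the pinned displacements. Their block is $L$ times the Hessian of $\ell$ at $0$, up to $O(1)$, so the other entries change by $O(1/L)$. Finally eliminate the free displacements. Their block tends to $\mathsf K-sM/p$, which is invertible for large $\sigma$ by Lemma \ref{single}.

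What remains is an $N\times N$ matrix $\Theta_\alpha(s)$, analytic in $s$ and Hermitian for real $s$. As $\alpha\to0$,
\begin{equation}
\Theta_\alpha(s)\to\Theta(s)=s-\mathsf G+\mathsf B^T\left(sM/p-\mathsf K\right)^{-1}\mathsf B.\label{Theta}
\end{equation}
The convergence is uniform in a complex neighborhood of $[s_1,s_2]$, so the derivatives converge too.

The last term in Eq.~(\ref{Theta}) tends to zero in $C^1[s_1,s_2]$ as $M/p\to\infty$. This is the separation of frequencies. Taking $\sigma$ large and then $\alpha$ small, we ensure that
\[
\Theta_\alpha'(s)>0\ \text{on }[s_1,s_2],\qquad\Theta_\alpha(s_2)>0,
\]
and that $\Theta_\alpha(s_1)$ has exactly $N-1$ negative eigenvalues. The eigenvalues of $\Theta_\alpha$ are then strictly increasing, and $N-1$ of them cross zero.

For $\beta\in\mathbb C^N$, let $h(s)$ be the vector with phase coordinates $\beta$ whose other components solve the eliminated equations. Then $\mu\,\beta^\dagger\Theta_\alpha\beta=\ip{(\cL-\omega\Gamma)h}{h}$. On differentiation in $s$ the terms with $h'(s)$ drop out, because $h'(s)$ has only eliminated components. Hence
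\[
\mu\,\beta^\dagger\Theta_\alpha'\beta=-\omega'(s)\ip{\Gamma h}{h}.
\]
At a crossing, each nonzero $\beta\in\ker\Theta_\alpha$ therefore gives an eigenvector with $\ip{\cL h}{h}=\omega\ip{\Gamma h}{h}<0$.

Eigenvectors with different frequencies are $\cL$-orthogonal. Together with their complex conjugates, the eigenvectors just found define a real invariant subspace $E$ of dimension $2N-2$. On it $\cL$ is negative definite and the motion is bounded.

\medskip\noindent\emph{The overall phase.}
Put $h_0=J\Psi=\sum_j\tilde Z_{\theta_j}$. The operator $\cL$ is a compact perturbation of $\cA$, and $\ip{Jh_0}{h_0}=0$. Hence $\cL h_1=Jh_0$ has a solution $h_1$. The block form of $\cL$ and Eq.~(\ref{mass}) give
\[
\ip{\cL h_1}{h_1}=\ip{Jh_0}{h_1}=-Np+o(1)+O(\eta^2/\mu)<0,
\]
where the last error term comes from the block $W''$. The plane $E_0=\mathrm{span}(h_0,h_1)$ is invariant. It carries the solutions $h_0$ and $h_1+th_0$.

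\medskip\noindent\emph{The remaining perturbations.}
For large $C$, the operator $J^{-1}(\cL+C)$ is skew-adjoint in the equivalent scalar product $\ip{(\cL+C)h}{h'}$ on $H$. The generator $J^{-1}\cL$ differs from it by a bounded operator, so the linearized flow is well defined on $H$. It conserves $\ip{\cL h}{h}$ and the symplectic form $\ip{Jh}{h'}$.

The symplectic form is nondegenerate on $E$ and on $E_0$. These two spaces are symplectically orthogonal, as the generator is invertible on one and nilpotent on the other. Hence $H=E\oplus E_0\oplus E_+$, where the symplectic complement $E_+$ is invariant too.

Since $\cL E=JE$ and $\cL h_1=Jh_0$, the three spaces $E$, $\mathbb Rh_1$ and $E_+$ are mutually $\cL$-orthogonal. The form $\cL$ is negative definite on $E\oplus\mathbb Rh_1$, whose dimension $2N-1$ exhausts the count (\ref{index}). Thus $\cL\ge0$ on $E_+$, and any null vector in $E_+$ belongs to $\ker\cL$. But $h_0\notin E_+$, so $\cL$ is positive on $E_+$. Being a compact perturbation of $\cA$, it is coercive there.

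Conservation of $\ip{\cL h}{h}$ now bounds the motion in $E_+$. This proves (\ref{stab}), with $c=\ip{Jh_0}{h(0)}/\ip{Jh_0}{h_1}$ and $Jh_0=-D^2\Psi$. The proof of Theorem \ref{general} is complete. \qed

\section{Zero-vorticity patterns}

\subsection{The zigzag arm}

It remains to find large balanced packings. Take $\rho=1/\sqrt2$, and
\begin{equation}
Y_j=\frac{\sqrt5+2j+(-1)^ji\sqrt3}{4},\qquad A_1=Y_0,\qquad A_{2,3}=e^{\mp2\pi i/3}A_1.\label{arm}
\end{equation}
An \emph{arm of length $n$} consists of the free sites $Y_1,\dots,Y_n$. They lie in two parallel rows and form a strip of unit equilateral triangles. The value of $\rho$ is chosen so that the midline of the strip passes through the origin, while $Y_1$ touches two peaks.

With $\tau=(1+\sqrt5)/2$, the vectors from the peaks to the sites are
\begin{equation}
\begin{array}{c|cc}
 & j\text{ even} & j\text{ odd}\\ \hline
4(Y_j-A_1) & 2j & 2j-2i\sqrt3\\
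4(Y_j-A_2) & 2j+3/\tau+i\sqrt3\,\tau^2 & 2j+3/\tau+i\sqrt3/\tau\\
4(Y_j-A_3) & 2j+3\tau+i\sqrt3/\tau^2 & 2j+3\tau-i\sqrt3\,\tau
\end{array}\label{table}
\end{equation}
It follows that $Y_1$ touches $A_1$ and $A_2$, and each $Y_j$ with $j\ge2$ touches $Y_{j-1}$ and $Y_{j-2}$. All other distances among these sites and the peaks exceed $1$.

Each free site thus has exactly two contacts with preceding sites, in nonparallel directions. The map from the displacements to $(s_e)$ is block triangular with invertible diagonal blocks, hence bijective.

\begin{lemma}\label{positive}
For every $n\ge1$, the solution of Eq.~(\ref{force}) on an arm of length $n$ is positive on all contacts.
\end{lemma}

\begin{proof}
We first show that the transverse loads $t_j=(-1)^j\,\mathrm{Im}F(Y_j)/\sqrt3$ are positive and strictly decreasing for $j\ge2$. For even $j$, Eq.~(\ref{table}) gives
\[
t_j=\frac{\tau^2}{j^2+3j/\tau+6}+\frac{\tau^{-2}}{j^2+3\tau j+6}.
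\]
Since $\tau^2+\tau^{-2}=3$ and $\tau+1/\tau=\sqrt5$, convexity of the reciprocal gives the first of the bounds
\begin{equation}
\frac3{j^2+\sqrt5\,j+6}\le t_j\le\frac3{j^2+3j/\tau+6}\qquad(j\text{ even}).\label{even}
\end{equation}
The second follows by taking the smaller denominator.

For odd $j\ge3$,
\[
t_j=\frac2a-\frac{1}{\tau b}+\frac\tau c,\qquad
a=j^2+3,\quad b=j^2+\frac{3j}\tau+\frac3{\tau^2},\quad c=j^2+3\tau j+3\tau^2 .
\]
Here $a<b<c<3a$, because $c-a=3\tau(j+1)\le\tau a$. Using $\tau-1/\tau=1$, convexity and (\ref{even}), we find
\[
t_j>\frac{2-1/\tau}a+\frac\tau c>\frac3{j^2+\tau^2j+6}>t_{j+1}.
\]
In the other direction, $t_j<2/a+1/c$. Put $m=(j-1)^2+\sqrt5(j-1)+6$. Then $0<m-a<0.24j+1.8$ and $c-m>4.6j+3$, so that
\[
m\left(\frac2a+\frac1c\right)-3=\frac{2(m-a)}a-\frac{c-m}c<\frac{7.8-3.16j}c<0 .
\]
Hence $t_j<3/m\le t_{j-1}$, which establishes the monotonicity.

Let $d_j$ be the force on the contact $Y_{j-1}Y_j$, and $r_j$ the force on $Y_{j-2}Y_j$. Both are set to zero for $j>n$. For $2\le j\le n$, Eq.~(\ref{force}) reads
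\[
d_j+d_{j+1}=2t_j,\qquad r_j-r_{j+2}=\mathrm{Re}F(Y_j)-\tfrac12(d_j-d_{j+1}).
\]
The first equation gives $d_j=2(t_j-t_{j+1}+\dots\pm t_n)$, so $0<d_j\le2t_j$. For $j\ge2$, each vector $Y_j-A_m$ has real part at least $1$ and imaginary part smaller than $\sqrt3$ in modulus. Hence $\mathrm{Re}F(Y_j)>t_j$, and $r_j>r_{j+2}$. Descending from the tip, we get $r_j>0$.

It remains to consider $Y_1$. Let $d'$ be the force on $A_2Y_1$. Using $Y_2-Y_1=1-(Y_1-A_1)$ and $Y_3-Y_1=1$, we write its balance as
\begin{multline*}
d_1(Y_1-A_1)+d'(Y_1-A_2)=(1-d_2)(Y_1-A_1)+(Y_1-A_2)\\
+\left[\frac{Y_1-A_3}{|Y_1-A_3|^2}+d_2+r_3\right].
\end{multline*}
The arguments of $Y_1-A_1$ and $Y_1-A_2$ are $-\pi/3$ and a number in $(0,\pi/2)$, respectively. The argument of the bracket lies in $(-\pi/3,0)$, so the bracket is a positive combination of these two vectors. Finally, $d_2\le2t_2<1$ by (\ref{even}). Thus $d_1>0$ and $d'>0$.
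\end{proof}

\subsection{Symmetric modes}

Take the three pinned sites, the arm (\ref{arm}), and its two images under rotations by $\pm2\pi/3$. This packing has $N=3n+3$ sites and a connected graph of contacts.

For $j\ge1$ we have $|Y_j|>1$ and $|\arg Y_j|<\pi/6$. Sites of different arms therefore subtend an angle greater than $\pi/3$ at the origin, and are more than a unit distance apart. The arms meet only through the pinned sites, so Lemma \ref{positive} applies to each of them separately.

Assign the phase $\theta^0=0$ to the pinned sites, and $\theta^0=2\pi j/3$ to $Y_j$ and its images. Then $\cos\theta^0_e=-1/2$ on every contact. Lemma \ref{iso} and Theorem \ref{general} give a linearly stable symmetric set with $S=0$, for every $n\ge1$.

Theorem \ref{general} also covers a four-soliton pattern of the type found in Ref.~\cite{LM18}. Take $\rho=1$, the three pinned sites with phase $0$, and a free site at the origin with phase $\pi$. Conditions (B1) and (B2) are clear, and $y=0$ is critical for every $\lambda$ by symmetry.

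\subsection{Asymmetric modes}

Now keep one arm and the pinned sites $A_1,A_2$, leaving the third peak empty. The loads $F$ do not change, since they are produced by the peaks. With the same phases $\theta^0$, Lemmas \ref{iso} and \ref{positive} show that the packing is balanced.

This gives a linearly stable set of $N=n+2$ solitons for every $n\ge1$. It breaks the triangular symmetry, as only two peaks are occupied.

\section{Vortex-soliton sets}

The three-arm packing also admits phases with $S=\pm1$. Assign
\[
\theta^0(A_1)=0,\qquad\theta^0(A_{2,3})=\mp\frac{2\pi S}3,\qquad\theta^0(Y_j)=\frac{2\pi Sj}3,
\]
and advance the phases by $2\pi S/3$ under each rotation by $2\pi/3$. The phase difference on the contact $A_2Y_1$ is $4\pi S/3$, so again $\cos\theta_e^0=-1/2$ on all contacts.

Lemma \ref{iso} and Theorem \ref{general} give linearly stable sets of $3n+3$ solitons obeying Eq.~(\ref{sym}). The three pinned solitons carry the phase circulation $\pm2\pi$, as in the rings of Ref.~\cite{LM18}. The three-soliton ring itself is the case $\rho=1/\sqrt3$ of Theorem \ref{general}, with three pinned sites in mutual contact, phases $0,\pm2\pi/3$, and no free sites.

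All the packings with arms have the same $\rho=1/\sqrt2$, and condition (\ref{window}) does not depend on the packing. Only finitely many of them have $N\le N_*$, so the thresholds for $\sigma=4+1/k$ and for $\alpha$ can be chosen in common. Since $R=L/(2\sqrt k)$, this completes the proof of Theorem \ref{main}. \qed

\section{Conclusion}

We have proved that three singular peaks of the quadratic nonlinearity can hold linearly stable sets of arbitrarily many solitons. Asymmetric sets exist with any $N\ge3$, and symmetric and vortex sets with any $N\geq6$ divisible by three. Any finite collection of these patterns coexists in one medium at one propagation constant, so the bistability reported in Ref.~\cite{LM18} extends to multistability of any order. The long arms have genuinely complex phases, which let all three sides of each elementary triangle repel. This distinguishes them from the real, sign-alternating large sets examined in that work.

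The result is asymptotic. The thresholds $k_*$ and $\alpha_*$ depend on $N_*$ and have not been estimated, so the theorem does not contradict the computations at $\alpha=0.15$. It does not cover the seven-soliton set found there. The stability established is linear, and the negative-energy phase modes may still grow slowly through nonlinear coupling to radiation. Natural extensions are to estimate the resulting lifetime, and to determine how long an arm can be at a given $\alpha$.

\end{document}
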